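# Chaos and Arbitrarily Large Loops in Bouali's Stretched-Loop System

Claude

*Autonomous unpublished manuscript*

*We prove, without computer assistance, that Bouali's three-dimensional Lotka-Volterra-like system is chaotic at its original parameters (α, s) = (0.3, 1) and throughout an explicit unbounded parameter region. The flow has compact invariant sets of positive topological entropy, and every periodic binary sequence but one is realized by a periodic orbit. The heights of a sequence of these orbits grow at least like a tower of exponentials. At the original parameters, the closure of the unstable manifold of a saddle-focus carries the same symbolic dynamics.*

## 1. Introduction

The chaos observed by Lorenz [1] waited three decades for a proof. The shooting approach of Hastings and Troy [2] was followed by the computer-assisted theorems of Mischaikow and Mrozek [3] and of Tucker [4]. For the Rössler system, validated computation gave symbolic dynamics at the classical parameters [5] and, recently, strange attractors at nearby ones [6]. Analytic proofs, such as [7], usually need the freedom to choose the parameters.

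Bouali [8] coupled a feedback variable to a Lotka-Volterra-like oscillator. He reported a double scroll with a stretched loop at P₀ = (α, s) = (0.3, 1), and a single scroll at P₁ = (0.3, 6). The evidence for chaos there, and for the later variant [9], is numerical. We know of no proof of chaos in this system at any parameter value.

We give such a proof on a region containing P₀. The mechanism is a cycle through infinity, which can be controlled by differential inequalities. The topological tools are known: shooting in the manner of Ważewski and of [2], topological horseshoes [10], and the stretching of paths of Papini and Zanolin [11, 12].

## 2. The Model

### 2.1. A Rescaled System

The system of [8] is

$$\dot x=x(4-y)+\alpha z,\qquad \dot y=-y(1-x^2),\qquad \dot z=-x(1.5-sz)-0.05z.$$

Throughout, 0 < α ≤ 1/3 and s ≥ 1/5. Put

$$\mu=\tfrac1{20},\quad k=\tfrac32\alpha\le\tfrac12,\quad \ell=\ln\tfrac1{2k}\ge0,\quad X=sx,\quad V=-s\alpha z,\quad U=k+V.$$

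Then

$$\dot X=(4-y)X-V,\qquad \dot V=XU-\mu V,\qquad \dot y=y(x^2-1).\tag{1}$$

The region Ω = {y > 0, U > 0} is forward invariant, since $\dot U=\mu k$ on U = 0. The y-axis is invariant, and all other orbits meet X = 0 transversally.

On the closure of Ω, the function H = 1 + X²/2 + U + s²y satisfies

$$\dot H=4X^2+kX-\mu V-s^2y\le4.25X^2+0.3\le9H,\qquad y\le25H,\qquad x^2\le50H.\tag{2}$$

Solutions there exist for all positive time.

For X ≠ 0, let σ = V/X and $\theta=\dot X/X=4-y-\sigma$. Then

$$\dot\sigma=k-\sigma(\theta+\mu-X),\tag{3}$$

$$\dot\theta=y(1-x^2)-\dot\sigma=y(1-x^2-\theta-\mu+X)+(4-\theta)(\theta+\mu-X)-k.\tag{4}$$

In particular,

$$X<0,\quad\sigma=-\tfrac14,\quad y>|X|+6.3\quad\Longrightarrow\quad\dot\sigma<0.\tag{5}$$

### 2.2. The Chaotic Region

Our parameter condition is

$$0<\alpha\le\frac13,\qquad s\ge\frac15,\qquad s^2\le\frac52+\frac13\ln\frac1{3\alpha}.\tag{A}$$

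For α = 0.3 it holds for every s in [0.2, 1.59]. For any s ≥ 1/5 it holds once α is small enough.

Let Σ_N be the set of two-sided binary sequences with at most N consecutive zeros. For N ≥ 1, the shift on Σ_N has entropy at least ln((1+√5)/2). This entropy tends to ln 2 as N → ∞.

**Theorem 1.** *Assume (A). There are a cross-section Q ⊂ Ω and disjoint sets D₀, D₁ ⊂ Q on which the first-return map Π is defined and continuous. Say that q has itinerary ω if $\Pi^jq\in D_{\omega_j}$ for all j. Then:*

*(i) For each N ≥ 1, the itinerary maps a compact Π-invariant set Λ_N continuously onto Σ_N. The flow has a compact invariant set of positive topological entropy.*

*(ii) Every periodic binary sequence other than …000… is the itinerary of a periodic point of Π with the same period.*

*(iii) An orbit whose itinerary contains n ≥ 1 consecutive zeros reaches a height y ≥ exp(exp(⋯exp(7)⋯)), with n exponentials.*

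The second result concerns the equilibrium called E₃ in [8]. Its coordinates are x = −1, y = y₃, αz = w₃, where w₃ = k/(s+μ) and y₃ = 4 − w₃.

**Theorem 2.** *Let 3/20 ≤ α ≤ 1/3 and s ≥ 1/5. Then E₃ is a saddle-focus whose unstable manifold Wᵘ is two-dimensional and unbounded.*

*If (A) also holds, every one-sided binary sequence with infinitely many ones is the forward itinerary of a point of Wᵘ. Moreover, the part of Λ_N in the closure of Wᵘ is still mapped onto Σ_N.*

## 3. Global Behavior

An orbit of Theorem 1 leaves a thin slab around X = 0, makes a loop in which z becomes very negative, makes a spike in y, and falls back into the slab. We estimate these passages in turn. Decimal constants are rounded in the safe direction.

### 3.1. The Slab

Let S = {|X| ≤ 1/10}. In S we have x² ≤ 1/4, so $-y\le\dot y\le-3y/4$.

**Lemma 1.** *The following hold in Ω.*

*(a) An orbit crossing X = 0 with V < 0, at height ȳ, continues with $\dot X>0$ up to X = 1/10. It arrives with k/200 < U < 11k/10, at a height $y_{\rm out}<\bar y$. As ȳ → ∞, $y_{\rm out}\to0$ uniformly. If ȳ ≥ 2 and V ≤ −0.48k at the crossing, then*

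$$y_{\rm out}\ge k\,\bar y^{-1/15}.\tag{6}$$

*(b) An orbit coming from the interior of S can meet X = −1/10 only transversally.*

*(c) An orbit with −1/10 ≤ X < 0 and σ ≤ −1/4 cannot reach X = 0 before leaving S.*

*Proof.* (a) Just after the crossing, θ is large and positive. At θ = 1/2, (4) gives $\dot\theta\ge0.2y+1.575-k>0$. So θ > 1/2, and X increases to 1/10.

When σ ≥ 0 we have y < 3.5 and $\dot\sigma\le k$. Thus σ needs at least unit time to rise from 0 to k. By then y < 2, so at σ = k we would have θ > 3/2 and $\dot\sigma<0$. Hence σ < k, and U < 11k/10 throughout.

Since $\dot X\le0.9$, the passage lasts at least 1/9. As $\dot U\ge\mu(k-U)$, it ends with $U>k(1-e^{-1/180})>k/200$.

While y ≥ 10 we have σ < −6.5. So V < 0, X < |V|/6.5 < 1/10, and |V| decays at rate at least μ. As ȳ → ∞, the point at which y = 10 therefore tends to the invariant y-axis. The remaining time in S tends to infinity, so $y_{\rm out}\to0$.

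For (6) we may assume $y_{\rm out}<2$. The function Z = 4X − V = X(θ+y) satisfies

$$\dot Z=-\mu Z+X(4\theta+4\mu-U)\ge-\mu Z.$$

The height 2 is reached within time (4/3) ln ȳ, so there $Z\ge0.48k\bar y^{-1/15}$. Afterwards θ > 3/2, and the same identity gives $\dot Z\ge Z$. So yZ does not decrease. At the exit Z < 0.9, which proves (6).

(b) At X = −1/10 and θ = 0, (4) gives $\dot\theta\ge0.6y+0.6-k>0$. Thus $\ddot X<0$, and every tangency is from outside S.

(c) By (5), σ ≤ −1/4 persists while y ≥ 6.5. At the first moment when y ≤ 6.5 we therefore have 3σ + y < 6. On the line 3σ + y = 6, (3) gives

$$\dot\sigma+\dot y/3\le-2\sigma^2+2.7|\sigma|-1<0.$$

Hence σ < 2 throughout. Reaching X = 0 from the left would require σ → +∞. ∎

### 3.2. The Loop

Put T = 3 + ℓ/20.

**Lemma 2.** *Start at X = 1/10, with k/200 ≤ U ≤ 11k/10 and y ≥ 0. Unless y exceeds 1/4 earlier, the orbit crosses X = 0 with*

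$$V=M^2,\qquad M\ge10+\tfrac32\ell,$$

*and then crosses X = −M/2 transversally at a time $t_a\le T$, with 0.87M² ≤ V ≤ M².*

*Proof.* We work while y ≤ 1/4. Note that $(\ln U)^{\cdot}\ge X-\mu$. Put U₁ = 11k/10. While U ≤ U₁ we have V ≤ X/2, and both X and U increase. We claim that afterwards

$$X\ge g(U):=\frac1{10}+\frac{13}4\ln\frac U{U_1}-\frac{U-U_1}{10}\qquad(U_1\le U\le60).$$

On the curve X = g(U),

$$\frac{d}{dt}\big(X-g(U)\big)\ge\frac{(U+5)X}{10}-V+\mu\frac VU\Big(\frac{13}4-\frac U{10}\Big).\tag{7}$$

For U₁ ≤ U ≤ 5 the last term is nonnegative. The function F(U) = g(U) − 10(U−k)/(U+5) is positive at U₁, and

$$UF'(U)=\frac{13}4-\frac U{10}-\frac{10(5+k)U}{(U+5)^2}\ge\frac{13}4-\frac12-\frac{55}{20}=0.$$

So the right side of (7) is positive there.

For 5 ≤ U ≤ 60 the last term of (7) exceeds −0.14. It suffices to show g(U) > r(U) := (10U+1.4)/(U+5). The function r increases, while g is concave in U and decreasing in k. The endpoint values for k = 1/2 give:

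| Interval | Lower bound for g | Upper bound for r |
|---|---|---|
| [5, 10] | 6.82 | 6.76 |
| [10, 20] | 8.58 | 8.06 |
| [20, 60] | 9.40 | 9.26 |

This proves the claim. For general k, the lower bounds for g increase by at least 3.1ℓ.

While U ≤ 5 we have V ≤ X, so $X\ge e^{2.75t}/10$ and $(\ln U)^{\cdot}\ge X/2$. Hence $(e^{2.75t}-1)/55\le\ln2000+\ell$, and this stage lasts at most 2.2 + ℓ/20. The stage 5 ≤ U ≤ 60 lasts at most (ln 12)/6.75 < 0.38.

Now let J = X²/2 − X/10 + U. For V ≥ 1,

$$\dot J\ge3.75X^2-0.4|X|+V/20>0.$$

At U = 60,

$$J\ge60+\tfrac12(9.4+3.1\ell)(9.2+3.1\ell)>(10+\tfrac32\ell)^2+k.$$

The bound U ≥ 60 persists while X ≥ 0, because U increases for X ≥ 1/10, and U ≥ J for 0 ≤ X ≤ 1/10. The ratio τ = X/V obeys

$$\dot\tau=-1+(4+\mu-y)\tau-U\tau^2\le-\tfrac12(1+100\tau^2).$$

So X vanishes within a further time π/10. At that moment V = J − k, which gives the bound on M.

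For −M/2 ≤ X ≤ 0, V decreases. The growth of J gives V ≥ M² − M²/8 − M/20 ≥ 0.87M². Since $\dot X\le-V$, this last stage takes less than 0.06. The four durations add up to less than T. ∎

From here to the end of Section 3.4 we assume (A), so that **s² ≤ M/4**. Define

$$\eta=e^{-7-5\ell/4},\qquad Q=\{X=\tfrac1{10},\ \tfrac k{200}\le U\le\tfrac{11k}{10},\ 0<y\le\eta\}.$$

On Q we have $\dot X>0$ and H ≤ 2. By (2), orbits starting in Q satisfy

$$H(t)\le2e^{9t},\qquad y(t)\le y(0)\exp(12e^{9t}).\tag{8}$$

Call q ∈ Q *admissible* if its orbit completes the passage of Lemma 2 with y ≤ 1/4. Both crossings in that lemma are transversal. So the admissible set is closed in Q, and M and $t_a$ are continuous on it. A subscript a denotes a value at time $t_a$.

**Lemma 3.** *(a) Points with y(q) small enough are admissible, and $y_a\to0$ as y(q) → 0.*

*(b) No point with y(q) = η is admissible.*

*(c) If an admissible orbit attains y = 1/4 during $[0,t_a]$, then $y_a>1/6$.*

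*Proof.* Part (a) follows from (8).

(b) Suppose such a point is admissible. Integrate $(X^2/2+U)^{\cdot}\le4.25X^2+0.3$ up to the crossing of X = 0. This gives ∫X² dt ≥ 0.23M², and so ∫x² dt ≥ 0.92M. At the crossing, ln y ≥ ln η + 0.92M − T ≥ −0.8. This contradicts y ≤ 1/4.

(c) X increases while U ≤ 5, and X ≥ 6.8 + 3.1ℓ > s during the stage 5 ≤ U ≤ 60. So y has no interior maximum before U reaches 60. The value 1/4 is therefore attained within time 0.38 of $t_a$, and $y_a\ge e^{-0.38}/4>1/6$. ∎

### 3.3. The Spike

Write ξ = −X.

**Lemma 4.** *An admissible orbit returns to ξ = M/2 at a first time $t_b>t_a$. The crossing is transversal, and $y_b>3.9$. With $L=\ln(y_b/y_a)$ and $\Delta=(U_a-U_b)/s^2$,*

$$0.9(\Delta+3L)\le y_b-y_a\le\Delta+5L.\tag{9}$$

*(a) If $V_b\le M/8$, then $y_b\ge3M$ and $y_a<1/10$.*

*(b) If $V_b\ge-k/2$, then $t_b-t_a<2$.*

*Proof.* While ξ ≥ M/2 we have x² ≥ M ≥ 10, $\dot y\ge9y$, V ≤ M² and σ < k/ξ ≤ 0.1. Since $\dot\xi\le M^2-(y-4)\xi$, the time $t_b$ is finite.

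If θ = 0 in this range, then y > 3.9 and

$$\dot\theta=y(1-x^2)-k+\sigma(\mu+\xi)<0.$$

Thus θ stays negative once it is negative. This gives transversality at $t_b$, and $y_b=4-\sigma-\theta>3.9$.

On $[t_a,t_b]$ we have

$$\frac d{dt}\Big[\frac{\xi^2}2+U+s^2(y-5\ln y)\Big]=-\xi^2-k\xi-\mu V-s^2y+5s^2<0,$$

$$\frac d{dt}\Big[\frac{\xi^2}2+U+s^2\Big(\frac{10}9y-3\ln y\Big)\Big]=\xi^2-k\xi-\mu V+\frac y9(\xi^2-10s^2)+3s^2>0.$$

Integration gives (9).

(a) Here Δ ≥ (0.87M² − M/8)·4/M ≥ 3.43M, so $y_b\ge3M$.

Put n = M/s² ≥ 4. We have $(\ln y)^{\cdot}\ge0.45n\xi$ and $(\ln U)^{\cdot}\ge-1.01\xi$. Also $U_a/U_b\ge0.87M^2/(0.175M)>4.9M$. Hence

$$L\ge0.44\,n\ln(4.9M)>6.84.$$

The ratio $(4.9M)^{0.44n}/(nM)$ increases in n and in M, and it exceeds 23 at (n, M) = (4, 10). So $nM\le e^L/23$. The bound L > 6.84 gives $5L\le e^L/27$. Since Δ ≤ 1.005nM, (9) yields $y_a(e^L-1)<0.081e^L$. Thus $y_a<1/10$.

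(b) The level U = k/2 is crossed only downward here, so U ≥ k/2 on $[t_a,t_b]$. Then $(\ln U)^{\cdot}\le-\xi+\mu\le-0.49M$. The total decrease of ln U is at most

$$\ln(4.02M^2)+\ell\le6+\tfrac15(M-10)+\tfrac23(M-10)<0.98M.\qquad∎$$

**Lemma 5.** *Suppose an admissible orbit has $V_b\le M/8$. Within time 1/2 after $t_b$, ξ decreases to 1/10 and the orbit enters S transversally.*

*(a) If $V_b=M/8$, it does not reach X = 0 during this visit to S.*

*(b) If $V_b\le-k/2$, it goes on to X = 0 within time 1/2 after $t_b$. It arrives with V ≤ −0.48k, at a height $\bar y\ge e^{-1/2}y_b$.*

*Proof.* Measure time from $t_b$. For t ≤ 1/2 we have $y\ge e^{-1/2}y_b>1.8M$. Put β = 1.8M − 4 ≥ 1.4M. While ξ ≥ 0,

$$V\le V_be^{-\mu t},\qquad\dot\xi\le V-\beta\xi.$$

Thus $\dot\xi\le M/8-0.14M<0$ for ξ ≥ 1/10. If ξ stays positive up to time 1/2, then $\xi(1/2)\le\frac M2e^{-0.7M}+\frac1{11.2}<\frac1{10}$. This proves the first assertion.

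(a) Initially σ = −1/4, and y − ξ > 1.3M until the orbit enters S. Apply (5) and Lemma 1(c).

(b) Now V ≤ −0.48k, and ξ decreases. If ξ stayed positive up to time 1/2, we would get

$$\xi(1/2)\le\frac M2e^{2-0.9M}-\frac k{4M}.$$

The right side is negative, because $k=e^{-\ell}/2\ge390e^{-2M/3}$ and $M^2e^{-7M/30}<10$ for M ≥ 10. ∎

### 3.4. The Horseshoe

Let B be the set of admissible points with $V_b\le M/8$. It is closed in Q. By Lemmas 3(c) and 4(a), its orbits have y < 1/4 on $[0,t_a]$. So the part of B where $V_b<M/8$ is open in Q.

For q ∈ B, consider the visit to S given by Lemma 5. Put $Y(q)=y_{\rm out}$ if this visit ends on X = 1/10, and Y(q) = 0 otherwise.

The function Y is continuous on B. Indeed, exits through either face are transversal by Lemma 1. If an orbit never exits, nearby orbits stay in S for a long time, during which y decays exponentially.

**Lemma 6.** *(a) Y = 0 where $V_b=M/8$, and Y > η where $V_b=-k/2$.*

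*(b) There is δ ∈ (0, η) such that every q with y(q) ≤ δ lies in B and has $V_b<-k/2$. Moreover, Y(q) → 0 as y(q) → 0.*

*(c) If $V_b\le-k/2$ and Y(q) ≤ η, then ȳ ≥ 1/Y(q) and 1/y(q) ≥ exp(1/Y(q)).*

*Proof.* (a) The first assertion is Lemma 5(a). If $V_b=-k/2$, the orbit returns to X = 0 by time T + 5/2. Then $\bar y\le e^{54+\ell/2}$ by (2) and (8). So (6) gives $Y\ge e^{-4.3-31\ell/30}>\eta$.

(b) Let y(q) → 0. Since $y_b>3.9$, (8) forces $t_b\to\infty$. Lemma 4(b) then gives $V_b<-k/2$. By (9), $y_b\ge2.7\ln(1/y_a)\to\infty$. Lemmas 5(b) and 1(a) give Y → 0.

(c) Put h = ln(1/y(q)) and h′ = ln(1/Y(q)). Both are at least 7 + 5ℓ/4. By (6),

$$\ln\bar y\ge15(h'-0.7-\ell)\ge h'.\tag{10}$$

We next bound ȳ from above. We have $\Delta\le25H_a$ and $\ln(1/y_a)\le h+T\le2h$. Also $5\ln y_b\le0.6y_b$, because $y_b\ge30$. So (9) gives $0.4y_b\le\frac14+25H_a+10h$. As $H_a\ge87$, it follows that $y_b\le10H_ah$. By (2) and (8),

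$$\bar y\le e^{4.5}H_b/s^2\le e^{4.5}(25H_a+y_b)\le h\,e^{35+\ell/2}.$$

Together with (10), this gives ln h ≥ 15h′ − 45.5 − 15.5ℓ ≥ h′. ∎

Let D = {q ∈ B : 0 < Y(q) ≤ η}. By Lemma 6(a), D splits into two relatively closed sets,

$$D_0=D\cap\{V_b<-k/2\},\qquad D_1=D\cap\{V_b>-k/2\}.$$

By Lemma 1(a), the exit point from S defines a continuous map Π: D → Q. This is the first return to Q, since the intermediate crossing of X = 1/10 has U ≥ 60. In particular Π is injective.

By Lemma 6(b), the set {q ∈ D : Y(q) ≥ ε} is compact for each ε > 0. Hence preimages of compact sets under Π are compact. Also D₁ ⊂ {y > δ}, so D₁ lies in the compact rectangle R = Q ∩ {y ≥ δ}.

Call a path Γ: (0, 1] → Q a *traversal* if y(Γ(λ)) → 0 as λ → 0 and y(Γ(1)) = η.

**Lemma 7.** *For i = 0, 1, every traversal has a subpath in $D_i$ whose image under Π is, after reparametrization, a traversal.*

*Proof.* The path begins in the open set $\{q\in B:V_b<M/8\}$, with $V_b<-k/2$. By Lemma 3(b), it leaves this set at a first parameter λ₁. Since B is closed, Γ(λ₁) ∈ B and $V_b=M/8$ there.

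Let λ₋ and λ₊ be the first and last parameters in (0, λ₁) with $V_b=-k/2$. Lemma 6 gives two conclusions:

- On (0, λ₋) we have $V_b<-k/2$, and Y runs from the limit 0 to a value above η.
- On (λ₊, λ₁] we have $V_b>-k/2$, and Y runs from a value above η to 0.

Each interval therefore contains a half-open subinterval on which 0 < Y ≤ η, with Y = η at the closed end and Y → 0 at the open end. ∎

We use the following theorem of Papini and Zanolin [11]; see also [12].

*Let K be a compact subset of a compact rectangle R, and let ψ: K → R be continuous. Suppose every path in R from the bottom side to the top side has a subpath in K whose image joins these two sides. Then ψ has a fixed point in K.*

**Proof of Theorem 1.** (ii) Shift the sequence so that its period is $\omega_0\dots\omega_{m-1}$ with ω₀ = 1. The set

$$K=\{q:\ \Pi^jq\in D_{\omega_j}\ (0\le j<m),\ \Pi^mq\in R\}\tag{11}$$

is compact and lies in R. A path across R, prolonged by a vertical segment down to y = 0, is a traversal. Apply Lemma 7 m times. The resulting subpath lies in D₁, hence in the original path. Its image under Πᵐ is a traversal, which contains a path across R. So Πᵐ has a fixed point in K.

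(i) Let Λ_N consist of the points with a full orbit in D and itinerary in Σ_N. These orbits lie in the compact set

$$C_N=\bigcup_{j=1}^{N+1}\Pi^{-j}(R)\subset D.$$

So Λ_N is compact, and the itinerary is continuous on it. Its image is closed and, by (ii), contains the periodic sequences of Σ_N. These are dense, so the image is Σ_N.

Thus Π has positive entropy on Λ_N. The flow through Λ_N is a suspension with continuous, bounded return time, so it has positive entropy too.

(iii) Let $q_0,\dots,q_{n-1}\in D_0$ be consecutive points, and let $q_n=\Pi q_{n-1}$. Then $1/y(q_n)\ge e^7$. Lemma 6(c) gives $1/y(q_j)\ge\exp(1/y(q_{j+1}))$. It also shows that the orbit reaches the height $1/y(q_1)$ between q₀ and q₁. ∎

### 3.5. The Scroll

**Proof of Theorem 2.** Put u = −x, w = αz and d = w − w₃. Note that w₃ ≤ 2 ≤ y₃. The system becomes

$$\dot u=(4-y)u-w,\qquad\dot y=y(u^2-1),\qquad\dot d=\mu w_3(u-1)-(su+\mu)d.$$

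*Step 1: eigenvalues.* The characteristic polynomial at E₃ is

$$\chi(\lambda)=(\lambda^2-w_3\lambda+2y_3)(\lambda+s+\mu)+\mu w_3\lambda.$$

It is positive for λ ≥ 0. At the trace λ = w₃ − s − μ it equals w₃(2y₃ − sλ) > 0. So there is a negative root smaller than the trace. The other two roots have positive sum, and they cannot be real because no root is positive.

*Step 2: a region around E₃.* Let ξ₁ = k/4 − μ, which lies in [1/160, 3/40]. Put

$$\mathcal N=\{\xi\ge\xi_1,\ 0<U<4\mu,\ y>0\}.$$

This is a neighbourhood of E₃. In it, $\dot U\le\frac k4(4\mu-U)$, so orbits can leave only through ξ = ξ₁. There σ > 4, and the crossing is transversal.

For 0 < ξ ≤ ξ₁ and σ > 4, (3) gives

$$\dot\sigma\ge(\sigma-4)(\sigma-k/4)+y\sigma.$$

A departing orbit therefore goes on to X = 0, and it does so within time 1/4 if it departs with y ≥ 10. By Lemma 1(a), $y_{\rm out}\to0$ whenever the height of departure tends to 0 or to ∞.

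*Step 3: a Lyapunov function.* We modify Volterra's first integral. Put c = 1 + 80s, C = c/(μw₃) ≥ 170, and

$$G=\frac{u^2}2-\ln u+y-y_3\ln y-\frac C2d^2.$$

With a = 1 + 1/u,

$$\dot G=aw_3(u-1)^2-(a+c)(u-1)d+C(su+\mu)d^2.$$

This form in (u−1, d) is positive definite when (a−c)² < 80cs(1+u). That holds in 𝒩, where su ≥ 1/160 gives |a−c| ≤ 80s.

Consider nonconstant orbits of Wᵘ up to their first departure from 𝒩. They have G > G(E₃), and they have three further properties.

1. *They meet u = 1 transversally.* At a tangency, y = y₃ − d = 4 − w > 3/2. This would give G − G(E₃) ≤ d²/y − Cd²/2 ≤ 0.

2. *If one never departs, then G → ∞ along it.* Otherwise it stays in a compact subset of {y > 0, ξ ≥ ξ₁}. On its limit set u ≡ 1 and d ≡ 0, so that set is E₃. This contradicts the increase of G from G(E₃).

3. *There is G₀ such that any of them having u ≥ 1 and G ≥ G₀ at some time departs.* Suppose it does not. It cannot keep u ≥ 1 forever, for G → ∞ would force y → ∞ and then u → 0. So it crosses u = 1 downward, with y ≥ 4 − w > 3/2. If G₀ is large, y is large there. Then $\dot u\le(4-y)u$ and $\dot y\ge-y$ bring ξ below ξ₁ within unit time, a contradiction.

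*Step 4: counting turns.* The plane u = 1 is not invariant under the linearization, so it cuts the local unstable manifold in a curve through E₃. Nearby orbits of Wᵘ cross the two branches of this curve alternately. Take an arc I of one branch, joining a point q to its next return q′ to that branch.

Let ν count the future crossings of u = 1 before departure from 𝒩. Let O ⊂ I be the relatively open set of points that depart.

If O = I, then ν is finite and locally constant on I, by property 1. If O is empty, the same holds by properties 1–3. Both cases contradict ν(q) = ν(q′) + 2. Hence some interval of O has an endpoint outside O.

As we approach this endpoint, the value of G at departure tends to infinity, by property 2 and monotonicity. Since ξ = ξ₁ at departure, the height there leaves every compact subset of (0, ∞). By Step 2, Wᵘ contains a path in

$$\{X=1/10,\ k/200\le U\le11k/10\}$$

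along which y → 0.

The closure of Wᵘ thus contains a point of this set with y = 0. By Lemma 2, its orbit reaches ξ = M/2. Afterwards $\dot\xi\ge4\xi-k$, so the orbit is unbounded. The closure of Wᵘ is forward invariant, and hence Wᵘ is unbounded.

*Step 5: itineraries.* Assume (A). By Lemmas 5(b) and 6(b), the end of the path just found lies in D₀. Its image under Π again has y → 0 at one end, and Lemma 6(c) shows that Π at least doubles y on D₀.

Some iterate of the path is therefore not contained in D₀. Take the first such iterate and its maximal initial segment in D₀. At the end of this segment Y = η, since D₀ is closed in Q and its points with Y < η are interior. The image of the segment is a traversal Γ ⊂ Wᵘ.

Let ω have infinitely many ones. For each m with $\omega_m=1$, intersect Γ with the set (11). These intersections are compact and nested, and they are nonempty by Lemma 7. A common point has itinerary ω.

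Finally, let ω ∈ Σ_N. Choose $q_n\in W^u$ with forward itinerary $\omega_{-n}\omega_{-n+1}\dots$. The forward orbits of these points lie in the compact set C_N. A diagonal subsequence of the points $\Pi^nq_n$ converges to a point of Λ_N, in the closure of Wᵘ, with itinerary ω. ∎

## 4. Concluding Remarks

Theorem 1 proves chaos at P₀ and on the whole double-scroll range 0.2 ≤ s ≤ 1 examined in [8]. This includes s = 0.4, where only a limit cycle was reported.

Under (A), no bounded set contains all the periodic orbits, so there is no bounded absorbing set even within Ω. It also follows that no homeomorphism of ℝ³ carries the orbits onto those of a flow with a bounded absorbing set, such as the Lorenz flow. By Theorem 2, at both P₀ and P₁, no bounded trapping region contains a neighbourhood of E₃.

The chaos proved here is topological, as in [3, 5]. We do not show that the sets Λ_N attract, or that typical orbits have a positive Lyapunov exponent. By (10), an orbit using the symbol 0 rises above y = e⁹⁰, so these sets should not be identified with the plotted attractor. Their proven link with the scroll is Theorem 2. A proof of chaos at P₁ remains open.

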